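\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mbar}{\bar{\mathcal{M}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Stable maps to supermanifolds from\\ stable maps to vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Adamo and Groechenig that stable maps
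to a smooth, projective, split super-scheme form a Deligne-Mumford super-stack.
We apply the classical theorem on stable maps to the vector bundle obtained by
making the odd coordinates of the target commute. The odd moduli are then read
off from the K\"ahler differentials along the zero section. The deduction uses
neither coherent cohomology nor a criterion for flatness, and it produces an
explicit affine \'etale atlas.
\end{abstract}

\tableofcontents

\section{Introduction}

Kontsevich's stable maps \cite{Kon} compactify the space of curves in a
projective variety, and their moduli stack is the basic object of Gromov-Witten
theory. Twistor-string theory calls for the same construction when the target
has anti-commuting coordinates: its amplitudes are integrals over spaces of
curves in $\PP^{3|4}$ \cite{Wit}. Adamo and Groechenig gave these spaces an
algebraic foundation by proving the following result \cite[\S 3.2]{AG}.

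\begin{quotation}
\noindent\textbf{Theorem} \textit{For every smooth, projective and split
super-scheme $X$, the $n$-pointed stable maps to $X$ of genus $g$ and class
$\beta$ form a Deligne-Mumford super-stack $\Mbar_{g,n}(X,\beta)$.}
\end{quotation}

When $X$ has no odd coordinates, this contains the classical theorem of Behrend
and Manin \cite{BM}. The proof in \cite{AG} starts from the classical theorem
and adds two ingredients. The first is that a flat family of curves over a
super-scheme comes from the even part of the base. It is proved by a series of
lemmas on ideal sheaves, the local criterion for flatness, and a computation of
$\mathrm{Tor}_1$. The second is Grothendieck's representability theorem for
direct images of flat coherent sheaves, with its compatibility with base change
\cite[7.7.6, 7.7.9]{EGA}. This supplies the odd coordinates on the moduli space.

In this paper we show that the classical theorem already supplies those
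coordinates. A split target is a vector bundle $E\to Y$ with its fibers made
odd. The equations for lifting a curve from $Y$ to $E$ are linear, so they are
the same whether the unknowns anti-commute or have all their products equal to
zero. In the first case the solutions are maps to $X$. In the second they are
tangent vectors to the ordinary stack of stable maps to $E$, and tangent vectors
are represented by K\"ahler differentials. For $\PP^{3|4}$, the result is the
exterior algebra on the conormal sheaf of $\Mbar_{g,n}(\PP^3,d)$ in
$\Mbar_{g,n}(\PP^7,d)$. This removes the second ingredient. We obtain the first
directly from the definition of flatness, by applying one exact functor to two
maps.

The plan of projecting to the stack of maps to $Y$ and recognizing an exterior
algebra in the fiber is due to \cite{AG}, as is the statement of Lemma
\ref{parity}; no result of that paper is assumed here. The description of the
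odd moduli as sections of the pulled-back bundle appears earlier in work of
Schwarz \cite{Sch}. In ordinary geometry, stable maps to a vector bundle are
known to form an abelian cone (\cite[\S 2.1]{BO}; see also \cite[\S 2]{CL}), and
the linear functions on a cone are its differentials along the zero section
\cite[\S 1]{BF}. These facts motivate our construction, but we do not need them.
More recent work treats moduli problems in which the curve itself has an odd
direction, using Hilbert super-schemes \cite{BH} or Artin's criteria \cite{Ott}.
We do not need that machinery either.

Section \ref{geometry} proves the flatness lemma and checks that an ordinary
stack may be regarded as a super-stack. The theorem is proved in \S\ref{moduli}.
In Section \ref{discussion} we note that the argument extends to some non-split
targets.

\subsection{A Note on Conventions}

As in \cite{AG}, the prefix ``super-'' is henceforth omitted, and ordinary
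objects are called \emph{bosonic}. Schemes are locally of finite type over $\C$.
We write $N=N_b\oplus N_f$ for the even and odd parts of a ring or module.

A scheme $T$ determines two bosonic schemes: $T_b$, whose functions are the even
functions on $T$, and $\tau_b(T)$, on which the odd functions are set to zero.
The first is a nilpotent thickening of the second. Since morphisms preserve
parity,
\begin{equation}\label{adjoint}
\Hom(T,Z)=\Hom(T_b,Z)\qquad\text{for every bosonic scheme }Z.
\end{equation}
We use faithfully flat descent in its elementary form: modules, affine
morphisms, and morphisms between schemes satisfy fppf descent, and flatness and
finite type are fppf local on the base. The classical proofs apply unchanged
(see \cite{BHP} for descent in super-geometry).

\section{Algebraic Super-Geometry}\label{geometry}

\subsection{Flat morphisms of super-schemes}

\begin{defn}[Bosonic, \'etale and proper morphisms]
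A morphism is \emph{bosonic} if its base change to every bosonic scheme is
bosonic. It is \emph{\'etale} if it is flat and bosonic, and its fibers over
$\C$-points are disjoint unions of reduced points. It is \emph{proper} if it
becomes proper after applying $\tau_b$.
\end{defn}

Thus a ring map $A\to B$ is bosonic exactly when $B/A_fB$ has no odd part, that
is, when $B=B_bA$. By Nakayama's lemma this can be tested on the fibers over
$\C$-points.

\begin{lemma}\label{parity}
If $A\to B$ is flat and bosonic, then $B_b$ is flat over $A_b$, and the
multiplication map $B_b\otimes_{A_b}A\to B$ is an isomorphism.
\end{lemma}

\begin{proof}
The functor $\Phi(N)=(B\otimes_AN)_b$ on graded left $A$-modules is exact. Since
$B=B_bA$, the group $\Phi(N)$ is spanned by the tensors $x\otimes y$ with
$x\in B_b$ and $y\in N_b$. It therefore vanishes when $N_b=0$. Applying this to
the kernel and cokernel of a parity-preserving map $u$, we find:
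\begin{quote}
$(*)$ if $u$ is injective (resp.\ bijective) on even parts, then $\Phi(u)$ is
injective (resp.\ bijective).
\end{quote}
For an $A_b$-module $L$, placed in even degree, we have
\[
(A\otimes_{A_b}L)_b=L,\qquad \Phi(A\otimes_{A_b}L)=B_b\otimes_{A_b}L .
\]
So $(*)$ shows that $B_b\otimes_{A_b}-$ preserves injections, which is the first
claim.

Now take $L=A_f$, and let $\Pi A$ be the left module $A$ with its parity
reversed. On even parts, the multiplication map $A\otimes_{A_b}L\to\Pi A$ is the
identity of $A_f$. By $(*)$, the map $B_b\otimes_{A_b}A_f\to\Phi(\Pi A)=B_f$ is
bijective, which is the second claim.
\end{proof}

\begin{corol}\label{equiv}
Base change along $T\to T_b$ is an equivalence from bosonic schemes flat over
$T_b$ to schemes flat and bosonic over $T$. Its inverse is $W\mapsto W_b$. Both
functors preserve \'etale morphisms and fiber products along them.
\end{corol}

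\begin{proof}
The functors are inverse by Lemma \ref{parity} and the identity
$(B'\otimes_{A_b}A)_b=B'$ for bosonic $B'$. If $W'\to W$ is \'etale, the
equivalence over $W$ shows that $W'_b\to W_b$ is flat with the same fibers,
hence \'etale. The rest follows because base change preserves \'etale morphisms
and fiber products.
\end{proof}

\subsection{Super-stacks}

\begin{defn}[Deligne-Mumford stack]
A \emph{stack} is a category fibered in groupoids over schemes which satisfies
fppf descent. An \emph{algebraic space} is an fppf sheaf receiving a schematic
\'etale surjection from a scheme. A stack is \emph{Deligne-Mumford} if it
receives a representable \'etale surjection from an algebraic space.
\end{defn}

A bosonic stack $\cM$ is extended to all schemes by the rule
$\iota\cM(T)=\cM(T_b)$. In \cite{AG} this identification is made as a
convention; for the analytic \'etale setting, see \cite[\S 3]{CV}. For
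completeness we verify the properties that we use.

\begin{lemma}\label{iota}
Let $\cM$ be a separated bosonic Deligne-Mumford stack of finite type, and
$S\to\cM$ an \'etale surjection from an affine bosonic scheme. Then $\iota\cM$
is a stack, and $S\to\iota\cM$ is affine, \'etale and surjective.
\end{lemma}

\begin{proof}
The diagonal of $\cM$ is finite, so $S\to\cM$ is affine. For any
$T\to\iota\cM$, equation \eqref{adjoint} gives
$T\times_{\iota\cM}S=T\times_{T_b}(T_b\times_{\cM}S)$. This proves the second
assertion.

Let $G=S\times_{\cM}S$, an \'etale groupoid on $S$. A $G$-torsor over $T$
consists of an affine \'etale surjection $W\to T$, a morphism $W\to S$, and an
action $W\times_SG\to W$ over $T$ which induces an isomorphism
$W\times_SG\cong W\times_TW$. Since $\cM=[S/G]$, the groupoid $\cM(T_b)$ is that
of $G$-torsors over $T_b$ \cite{LMB}. By Corollary \ref{equiv} and
\eqref{adjoint}, base change identifies these with $G$-torsors over $T$. Torsors
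satisfy fppf descent: the affine morphism $W\to T$ and the two maps descend, and
the conditions on them are fppf local.
\end{proof}

\section{The Moduli Stack of Stable Maps}\label{moduli}

\subsection{The moduli problem}

Fix $g$, $n$ and $\beta\in H_2(\tau_b(X),\mathbb{Z})$. The following is the
moduli problem of \cite[\S 3.1]{AG}.

\begin{defn}[Stable map]
A \emph{stable map} to $X$ over a scheme $T$ consists of an algebraic space
$\cC$ which is proper, flat and bosonic over $T$, sections $x_1,\dots,x_n$, and
a morphism $\phi:\cC\to X$. Each geometric fiber must be a connected nodal curve
of arithmetic genus $g$, with distinct smooth marked points, mapping with class
$\beta$. Each contracted component must have at least $3-2h$ special points on
its normalization, where $h$ is the genus of the normalization.
\end{defn}

We abbreviate the resulting category fibered in groupoids to $\Mbar(X)$. Our
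input from moduli theory is the following.

\begin{quotation}
\noindent\textbf{Classical theorem} \textit{For a projective bosonic scheme $Z$,
the stable maps to $Z$ over bosonic bases, with fixed genus, number of markings
and class, form a proper bosonic Deligne-Mumford stack.}
\end{quotation}

See \cite[Theorem 3.14]{BM} for smooth $Z$, which is all that Theorem \ref{main}
needs, and \cite[Theorem 2.8 and \S 2.5]{AO} in general. The bases here need not
be of finite type. Recall also that the total space of a classical stable map is
a scheme, because $\omega_{\cC/T}(\sum x_i)\otimes\phi^*\cO(3)$ is relatively
ample.

\subsection{The Deligne-Mumford property}

A smooth, projective, split scheme has the form $X=\Spec_Y(\wedge^\bullet\cV)$,
where $Y=\tau_b(X)$ is smooth and projective and $\cV$ is locally free of finite
rank.

\begin{thm}\label{main}
If $X$ is smooth, projective and split, then $\Mbar_{g,n}(X,\beta)$ is a
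Deligne-Mumford stack.
\end{thm}

\noindent\emph{Proof.} Let $\cM$ be the classical stack of stable maps to $Y$.
We first identify the stable maps to $Y$ over an arbitrary base, and then their
lifts to $X$.

\begin{lemma}\label{curves}
Base change along $T\to T_b$ gives an equivalence $\iota\cM\cong\Mbar(Y)$.
\end{lemma}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
For families whose total space is a scheme, this is Corollary \ref{equiv}.
Indeed, the sections and the maps to $Y$ correspond by \eqref{adjoint}, the
geometric fibers are unchanged, and properness is insensitive to nilpotents.

It remains to see that $\cC$ is always a scheme. Present it by an \'etale
equivalence relation $U'\rightrightarrows U$. Both $U$ and $U'$ are flat and
bosonic over $T$, so $U'_b\rightrightarrows U_b$ is an \'etale groupoid, flat
over $T_b$, by Corollary \ref{equiv}. It has the same $\C$-points as before, so
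it has no stabilizers and is an equivalence relation. Its quotient $\cC_b$,
equipped with the even parts of $x_i$ and $\phi$, is a classical stable map over
$T_b$. Hence $\cC_b$ is a scheme. Finally $\cC=\cC_b\times_{T_b}T$, since both
sides have the same presentation.
\end{proof}

Choose an \'etale surjection $S=\Spec R\to\cM$, with curve $C\to S$ and map
$\phi:C\to Y$. For an $R$-module $N$, put
\[
H(N)=\Hom_{\cO_C}(\phi^*\cV,\ \cO_C\otimes_RN).
\]
Let $E=\Spec_Y(\Sym^\bullet\cV)$ be the bosonic counterpart of $X$. The universal
properties of the exterior and symmetric algebras give
\begin{align}
\{\text{lifts of }C_A\to Y\text{ to }X\}&=H(A_f)
  &&\text{for any $R$-algebra }A,\label{odd}\\
\{\text{lifts of }C_B\to Y\text{ to }E\}&=H(B)
  &&\text{for any bosonic $R$-algebra }B,\label{even}
\end{align}
where $C_A=C\times_S\Spec A$. We use the second formula to compute the first.

\begin{lemma}\label{tangent}
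There is a finitely generated $R$-module $Q$ such that $H(N)=\Hom_R(Q,N)$,
naturally in $N$.
\end{lemma}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
The bundle $E$ is open in the smooth projective bosonic scheme
$Z=\Proj_Y\Sym^\bullet(\cV\oplus\cO_Y)$, and $H_2(Y)=H_2(E)\subset H_2(Z)$. For
a proper family of curves in $Z$, lying in $E$ is an open condition on the base.
By the classical theorem, the stable maps to $E$ of class $\beta$ therefore form
a bosonic Deligne-Mumford stack $\cN$ of finite type.

As $E\to Y$ is affine, a map to $E$ contracts the same components as its
projection to $Y$, so one is stable exactly when the other is. Hence projection
defines $\cN\to\cM$, and $P=\cN\times_{\cM}S$ is the functor \eqref{even}. Being
a Deligne-Mumford stack without automorphisms, $P$ is a bosonic algebraic space,
of finite type over $S$. Let $e\in P(R)$ correspond to $0\in H(R)$, and put
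\[
Q=\Gamma(S,\,e^*\Omega_{P/S}).
\]
Make $R\oplus N$ into a bosonic ring by setting $N^2=0$, and consider the fiber
of $P(R\oplus N)\to P(R)$ over $e$. By the universal property of differentials,
it is $\Hom_R(Q,N)$. By \eqref{even}, it is the kernel of the projection
$H(R)\oplus H(N)\to H(R)$, which is $H(N)$.
\end{proof}

(\emph{Conclusion of the proof of Theorem \ref{main}}). A geometric fiber of a
family of curves is bosonic, so any map from it to $X$ lands in $Y\subset X$.
Thus a stable map to $X$ is the same as a stable map to $Y$ together with a lift
along the projection $X\to Y$. Stable maps to $Y$ satisfy descent by Lemmas
\ref{iota} and \ref{curves}, and lifts do because they are morphisms of schemes.
So $\Mbar(X)$ is a stack.

Let $F=\Mbar(X)\times_{\Mbar(Y)}S$ be the sheaf of lifts of $\phi$. By
\eqref{odd} and Lemma \ref{tangent}, we have
\[
F(A)=H(A_f)=\Hom_R(Q,A_f)=\Hom_{R\text{-alg}}(\wedge_R^\bullet Q,\,A),
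\]
naturally in the $R$-algebra $A$, where $Q$ is odd in $\wedge^\bullet_RQ$. Hence
$F$ is the affine scheme $\Spec(\wedge^\bullet_RQ)$, which is of finite type.
The morphism
\begin{equation}\label{atlas}
\Spec(\wedge^\bullet_RQ)\longrightarrow\Mbar(X)
\end{equation}
is a base change of $S\to\iota\cM$. It is therefore affine, \'etale and
surjective, and $\Mbar(X)$ is Deligne-Mumford. \qed

\medskip

Some authors also require a representable diagonal. This holds here: the pullback
of the diagonal to $F\times F$ is the morphism of affine schemes
$F\times_{\Mbar(X)}F\to F\times F$, so the diagonal is affine by descent.

\subsubsection*{\textit{Example:} $\PP^{p|q}$}

Here $\cV=\cO(-1)^{\oplus q}$, and $E$ is the complement in $\PP^{p+q}$ of a
linear $\PP^{q-1}$ disjoint from $\PP^p$. The sheaf $e^*\Omega_{P/S}$ is the
conormal sheaf of the section $e$. Hence the odd coordinates in \eqref{atlas}
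come from the conormal sheaf of
\[
\Mbar_{g,n}(\PP^p,d)\subset\Mbar_{g,n}(\PP^{p+q},d).
\]
In genus zero both stacks are smooth and the codimension is $q(d+1)$. For
twistor space we recover the $4d+4$ odd moduli of \cite{Wit}.

\section{Discussion \& Conclusion}\label{discussion}

Theorem \ref{main} has been deduced from two instances of the classical theorem,
one for $Y$ and one for a projective bundle over $Y$. Smoothness and local
freeness served only to make these two targets smooth. With the classical
theorem in the form of \cite{AO}, Lemmas \ref{curves} and \ref{tangent} hold,
with the same proofs, for any coherent sheaf $\cV$ on any projective bosonic
scheme $Y$. This gives a partial answer to the question about non-split targets
raised in \cite[\S 4]{AG}.

\begin{propn}
If $X_b$ is projective, then $\Mbar_{g,n}(X,\beta)$ is a Deligne-Mumford stack.
\end{propn}

\begin{proof}
Take $Y=X_b$ and $\cV=(\cO_X)_f$, and index $H$ and $Q$ by the sheaf used to
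define them. Since $X$ and $Y$ have the same reduced scheme, a stable map to $X$
is again a stable map to $Y$ together with a lift. A lift of $C_A\to Y$ is now an
element $s\in H_{\cV}(A_f)$ for which the map
\[
\delta(s):\ v\otimes w\longmapsto s(v)s(w)-\phi^*(vw)
\]
vanishes. This map is an element of
$H_{\cV\otimes\cV}(A_b)=\Hom_R(Q_{\cV\otimes\cV},A_b)$, and it is natural in $A$.
Take the universal $s$ over $A=\wedge^\bullet_RQ_{\cV}$, and let $I$ be the ideal
generated by the image of $Q_{\cV\otimes\cV}$ under $\delta(s)$. The sheaf of
lifts is then $\Spec(A/I)$, and the proof ends as before.
\end{proof}

The proposition applies to every closed subscheme $X$ of $\PP^{p|q}$, split or
not, since $X_b$ is then finite over $\PP^p$. It does not cover targets for which
$\tau_b(X)$ is projective but $X_b$ is not.

\end{document}
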